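\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}(\mathbb{C}^N)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Exp}{Exp}

\title{Hypercyclic and supercyclic extended eigenoperators of the gradient on the space of entire functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a complex $N\times N$ matrix. An operator $L$ on $\HC$ is an extended $A$-eigenoperator of the gradient if $\nabla L=A^tL\nabla$. For every $N$ and every $A$ we determine which of these operators are hypercyclic and which are supercyclic. For $N\ge2$ we prove that they then have a hypercyclic or a supercyclic subspace, respectively.
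\end{abstract}

\section{Introduction}

Let $T$ be an operator on a separable Fr\'echet space. A vector $f$ is \emph{hypercyclic} for $T$ if its orbit $\{T^nf\}$ is dense, and \emph{supercyclic} if the scalar multiples of its orbit form a dense set. The operator receives the same name when it has such a vector, and we add \emph{weakly} when density refers to the weak topology. A \emph{hypercyclic (supercyclic) subspace} is a closed infinite dimensional subspace that consists, apart from $0$, of hypercyclic (supercyclic) vectors. We write $HC$, $SC$, $HC_\infty$ and $SC_\infty$ for the four classes of operators; see \cite{GEP} for background.

Godefroy and Shapiro \cite{GS} proved that the non-scalar operators on $\HC$ commuting with the partial derivatives are hypercyclic. By the work of Petersson \cite{Pet}, Shkarin \cite{Shk} and Menet \cite{Men}, they have hypercyclic subspaces.

In one variable the relation $DL=LD$ has been relaxed to $DL=\lambda LD$ with $\lambda\ne0,1$. Its solutions are $Lf(z)=(\phi(D)f)(\lambda z)$, with $\phi$ of exponential type. After the partial results in \cite{AM,MOW}, it was shown in \cite{BGLR} that $L\in HC$ exactly when $|\lambda|\ge1$ and $\phi$ has a zero. Gonz\'alez, Le\'on-Saavedra and Romero de la Rosa \cite{GLR} completed the picture with two results:
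\begin{itemize}
\item $L\in SC\setminus HC$ exactly when $|\lambda|<1$ and $\phi(0)=0$.
\item A hypercyclic (supercyclic) $L$ has a hypercyclic (supercyclic) subspace, except when $|\lambda|>1$ and $\phi$ has finitely many zeros.
\end{itemize}

In $N$ variables the factor $\lambda$ becomes a matrix $A=(a_{jk})$. We call $L\neq0$ an \emph{extended $A$-eigenoperator of $\nabla$} if $\partial_jL=\sum_ka_{kj}L\partial_k$ for all $j$. These are the operators
\[
L=R_A\phi(D),\qquad R_Af(z)=f(Az),
\]
where $\phi\not\equiv0$ is entire of exponential type (Proposition \ref{factor}). Some special symbols have been studied. Bernal-Gonz\'alez \cite{Ber} characterized the hypercyclicity of $f\mapsto f(Az+c)$. Muro, Pinasco and Savransky \cite{MPS} did so for $f\mapsto(D^\alpha f)(Az+c)$ with $A$ diagonal, and decided some cases of $f\mapsto(D_vf)(Az+c)$, with $D_v$ a directional derivative and $A$ general. This leaves two natural questions.

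\begin{quote}
{\bf Question 1.} For which $A$ and $\phi$ is $R_A\phi(D)$ hypercyclic? For which is it supercyclic?

{\bf Question 2.} When does it have a hypercyclic or a supercyclic subspace?
\end{quote}

We answer both, with no restriction on $A$ or $\phi$. Put $B=A^t$, $\langle z,\zeta\rangle=\sum z_j\zeta_j$ and $\|F\|_r=\max_{|\zeta|\le r}|F(\zeta)|$, where $|\cdot|$ is the Euclidean norm. We call an entire function $\psi$ \emph{$B$-summable} if
\[
S_\psi(r):=\sum_{k=0}^\infty\log\bigl(1+\|\psi\circ B^k-\psi(0)\|_r\bigr)=O(r)\qquad(r\to\infty).
\]
The decisive condition is the following one.
\begin{quote}
{\bf (S)} There is $p\in\C^N$ such that $e^{\langle Ap-p,\zeta\rangle}\phi(\zeta)$ is $B$-summable.
\end{quote}
The exponential factor accounts for conjugating $L$ by a translation.

\medskip
{\bf Main result 1.} {\it For $L=R_A\phi(D)$ the following are equivalent:
\begin{enumerate}
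\item $L$ is hypercyclic.
\item $L$ is weakly hypercyclic.
\item $L$ satisfies the Hypercyclicity Criterion.
\item $A$ is invertible and {\rm(S)} fails.
\end{enumerate}}

{\bf Main result 2.} {\it The operator $L=R_A\phi(D)$ belongs to $SC\setminus HC$ if and only if $A$ is invertible, {\rm(S)} holds and $\phi(0)=0$. Moreover, the following are equivalent:
\begin{enumerate}
\item $L$ is supercyclic.
\item $L$ is weakly supercyclic.
\item The adjoint of $L$ has no eigenvalue.
\end{enumerate}}

{\bf Main result 3.} {\it Let $N\ge2$ and $L=R_A\phi(D)$. If $L$ is hypercyclic then it has a hypercyclic subspace, and if $L$ is supercyclic then it has a supercyclic subspace.}
\medskip

So the exceptional operators found in \cite{GLR} have no counterpart in higher dimension. Table \ref{tab} collects the answers.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$L=R_A\phi(D)$ & (S) fails & (S), $\phi(0)=0$ & (S), $\phi(0)\ne0$\\ \hline
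$\det A\ne0$ & $HC_\infty$ & $SC_\infty\setminus HC$ & not in $SC$\\ \hline
$\det A=0$ & not in $SC$ & not in $SC$ & not in $SC$\\ \hline
\end{tabular}
\caption{The classification for $N\ge2$}\label{tab}
\end{table}

For $N=1$, condition (S) is automatic if $|\lambda|<1$, and it forces $\phi$ to be a multiple of an exponential if $|\lambda|\ge1$. For $N\ge2$ the size of $\phi$ matters. For instance,
\[
f\mapsto\bigl(g(\partial_1)\partial_2f\bigr)(z_1,z_2/2)
\]
is hypercyclic if and only if $\limsup_{r\to\infty}r^{-1/2}\log\|g\|_r=\infty$, and it can be hypercyclic without being mixing.

Section \ref{prel} gathers the tools. Section \ref{growth} contains the main step, a theorem that derives summability from a bound on the logarithmic means of the products $\prod_{k<n}\phi\circ B^k$. Main result 1 is proved in Section \ref{hyp}, and Main results 2 and 3 in Section \ref{sup}. In Section \ref{ex} we make (S) explicit in several cases, which include all the operators considered in \cite{Ber,MPS}.

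\section{Some preliminary results}\label{prel}

A sequence of operators $(T_n)$ on a separable Fr\'echet space $\mathcal X$ satisfies the \emph{Hypercyclicity Criterion} along $(n_k)$ if there are dense sets $X_0,Y_0$ and maps $S_k:Y_0\to\mathcal X$ such that $T_{n_k}x\to0$, $S_ky\to0$ and $T_{n_k}S_ky\to y$ for $x\in X_0$ and $y\in Y_0$. Then some $f$ has $\{T_{n_k}f\}$ dense. An operator $T$ satisfies the criterion if $(T^n)$ does along some sequence.

\begin{theorem}[B\`es--Peris \cite{BP}]\label{BP}
If $T\oplus T$ is topologically transitive, then $T$ satisfies the Hypercyclicity Criterion.
\end{theorem}

\begin{theorem}[\cite{Pet}; for sequences see \cite{Men} and {\cite[Theorem 2.2]{GLR}}]\label{M0}
Suppose that $\mathcal X$ has a continuous norm, that $(T_n)$ satisfies the Hypercyclicity Criterion along $(n_k)$, and that $T_{n_k}\to0$ pointwise on a closed infinite dimensional subspace. Then there is a closed infinite dimensional subspace in which every $f\neq0$ has $\{T_{n_k}f\}$ dense.
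\end{theorem}

Let $e_\zeta(z)=e^{\langle z,\zeta\rangle}$. The Fourier--Borel transform $u\mapsto(\zeta\mapsto u(e_\zeta))$ identifies the dual of $\HC$ with the space $\Exp$ of entire functions of exponential type. A family of functionals is equicontinuous exactly when the transforms obey a common bound $e^{K(1+|\zeta|)}$. The next result is the analogue of \cite[Proposition 2.3]{BGLR}.

\begin{proposition}\label{factor}
The extended $A$-eigenoperators of $\nabla$ are the operators $L=R_A\phi(D)$ with $0\ne\phi\in\Exp$. The adjoint $L'$ satisfies
\[
L'^nu=\phi^{[n]}\cdot(u\circ B^n),\qquad\text{where}\quad \phi^{[n]}=\prod_{k=0}^{n-1}\phi\circ B^k .
\]
\end{proposition}
\begin{proof}
The chain rule shows that $R_A\phi(D)$ satisfies the commutation relations. Conversely, these give $\nabla(Le_\zeta)=(B\zeta)Le_\zeta$. Hence $Le_\zeta=\phi(\zeta)e_{B\zeta}$, where $\phi$ is the transform of $f\mapsto Lf(0)$. Both claims follow, since the $e_\zeta$ span a dense subspace.
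\end{proof}

Conjugating $L$ by the translation by $p$ replaces $\phi$ by $e^{\langle Ap-p,\zeta\rangle}\phi$. The linear forms $\langle Ap-p,\cdot\rangle$ are precisely those that vanish on $\ker(B-I)$. Conjugating by a linear change of variables replaces $(B,\phi)$ by $(Q^{-1}BQ,\phi\circ Q)$ and preserves (S), so we may put $B$ in Jordan form. Summability is unaffected by non-zero scalar factors.

Let $\sigma$ be the normalized measure on the unit sphere of $\C^N$. For an entire function $F\not\equiv0$ put $M(F,r)=\log\|F\|_r$ and
\[
J(F,r)=\int\log|F(r\xi)|\,d\sigma(\xi),\qquad
\kappa_j(F,r)=\int\log|F(r\xi)|\,\bar\xi_j\,d\sigma(\xi).
\]
Both $M$ and $J$ are non-decreasing convex functions of $\log r$ (see \cite{LG}). Also $J(FG,r)=J(F,r)+J(G,r)$, and $J(e^\beta,r)=0$ for a linear form $\beta$. The next three lemmas are variants of classical estimates, and their constants depend only on $N$.

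\begin{lemma}\label{harnack}
There is $C_0\ge2$ such that, if $a\ge M(F,r)$, $J=J(F,r)$ and $T\ge2$, then:
\begin{enumerate}
\item[(a)] $|\kappa_j(F,r)|\le a-J$.
\item[(b)] $\log|F(\zeta)|\le J+\frac{2N}{r}\re\sum_j\kappa_j(F,r)\zeta_j+C_0T^{-2}(a-J)$ for $|\zeta|\le r/T$.
\item[(c)] $M(F,r/T)\le J+C_0T^{-1}(a-J)$.
\item[(d)] $a-J\le C_0\bigl(a-M(F,r/2)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $a-\log|F|$ is non-negative and superharmonic on the ball, and its mean on the sphere is $a-J$. This gives (a). The function dominates its Poisson integral. For $|x|\le1/2$ the Poisson kernel of the unit ball is bounded below by a positive constant and equals $1+2N\re\sum x_j\bar\xi_j+O(|x|^2)$. This gives (d) and (b), and (c) follows from (a) and (b).
\end{proof}

\begin{lemma}\label{lower}
Let $a,t\ge1$. Suppose that $M(F,1)\ge-a$, $M(F,e)\le a$, and that $Q$ is a matrix with $\|Q\|,\|Q^{-1}\|\le e^t$. Then $J(F\circ Q,r)\ge-Cat$ for $r\ge1$.
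\end{lemma}
\begin{proof}
Let $\rho=e^{-t}$. Then $M(F\circ Q,\rho)\le a$, and convexity gives $M(F\circ Q,\rho/2)\ge M(F,\rho^2/2)\ge-7at$. Apply Lemma \ref{harnack}(d) at the radius $\rho$ and use that $J$ is non-decreasing.
\end{proof}

Let $M^*(F,r)$ be the infimum of $M(e^{-\beta}F,r)$ over all linear forms $\beta$. It is attained, by part (a) of the following lemma.

\begin{lemma}\label{linear}
\begin{enumerate}
\item[(a)] If $M(e^{-\beta}F,r)\le a$ and $M(e^{-\beta'}F,r)\le a$, then
\[
r|\beta-\beta'|\le C\bigl(a-J(F,r)\bigr).
\]
\item[(b)] Let $F_1,\dots,F_n\in\Exp\setminus\{0\}$, $0<\theta\le1$ and $K'\ge0$. If $\sum_kJ(F_k,r)\le K+K'r^\theta$ for all $r\ge1$, then $\sum_kM^*(F_k,r)\le K+CK'r^\theta$ for all $r\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), integrate $\log|F|\le a+\frac12\re(\beta+\beta')-\frac12|\re(\beta-\beta')|$ over the sphere of radius $r$.

For (b), let $T=2C_0$ and $\delta=C_0T^{-2}$, so that $\delta T=1/2$. Apply Lemma \ref{harnack}(b) at the radius $Tr$ to $e^{-\beta}F$, with $\beta$ optimal for that radius. We get
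\[
M^*(F,r)\le(1-\delta)J(F,Tr)+\delta M^*(F,Tr).
\]
If $F\in\Exp$, iteration yields $M^*(F,r)\le\sum_{j\ge0}(1-\delta)\delta^jJ(F,T^{j+1}r)$. Now sum over $F_1,\dots,F_n$.
\end{proof}

\section{From logarithmic means to summability}\label{growth}

\begin{theorem}\label{key}
Let $B$ be an invertible matrix in Jordan form and let $0\ne\phi\in\Exp$. Suppose that
\begin{equation}\label{jensen}
J(\phi^{[n]},r)\le K(n+r)\qquad(n\ge1,\ r\ge1).
\end{equation}
Then there is a linear form $b$ such that $e^{-b}\phi$ is $B$-summable.
\end{theorem}

The hypothesis does not see exponential factors, and the difficulty is that $\phi\circ B^k$ might resemble a different exponential for each $k$ and each radius. We first treat $\phi(\zeta)\phi(-\zeta)$, where such factors cancel. Then we identify $b$ and obtain a rough bound, which we sharpen by iteration. In this section $r\ge1$, and $C$ denotes constants that depend only on $B$, $\phi$ and $K$.

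Write $B=EHU$ with commuting factors, where $E$ is diagonal and unitary, $H=\operatorname{diag}(e^{\ell_1},\dots,e^{\ell_N})$ with $\ell_j$ real, and $U$ is unipotent. The matrices $H^s$ and $U^\tau$ make sense for complex $s$ and $\tau$, and $U^\tau$ is a polynomial in $\tau$ of degree less than $N$. Put
\[
F_{s,\tau}=F\circ H^sU^\tau,\qquad\text{so that}\quad\|F\circ B^k\|_r=\|F_{k,k}\|_r.
\]
A pair $(s,\tau)$ is \emph{admissible} if $s\ge1$ and $|\tau|\le4s$.

The \emph{component} of $F$ of degree $m$ and \emph{weight} $w$ is the sum $P$ of the Taylor terms $c_\alpha\zeta^\alpha$ with $|\alpha|=m$ and $\langle\alpha,\ell\rangle=w$. The weights of $F$ are those of its non-zero components. The polynomial $P$ is the mean value over $(\theta,t)\in\mathbb R^2$ of $e^{-i(m\theta+wt)}F(e^{i\theta}H^{it}\zeta)$, so $\|P\|_r\le\|F\|_r$. Moreover $P_{s,\tau}=e^{ws}P\circ U^\tau$ is the corresponding component of $F_{s,\tau}$. There are at most $2^{m+N-1}$ components of degree $m$. Hence
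\begin{equation}\label{comp}
\sup_P\|P_{s,\tau}\|_r\le\|F_{s,\tau}\|_r\le2^N\sup_P\|P_{s,\tau}\|_{4r}.
\end{equation}

\begin{lemma}\label{even}
Let $\Phi(\zeta)=\phi(\zeta)\phi(-\zeta)$ and, for $i\ge0$,
\[
\nu_i(r)=\sup\{M(\Phi_{s,\tau},r):s\ge2^i,\ |\tau|\le2^{i+3}\}.
\]
After multiplying $\phi$ by a suitable non-zero constant, $\sum_i2^i\nu_i^+(r)\le Cr$.
\end{lemma}
\begin{proof}
We have $M(\Phi\circ B^k,r)\le2M^*(\phi\circ B^k,r)$, and $M(\Phi_{t,t},r)\le M(\Phi\circ B^k,Cr)$ for $k\le t\le k+1$. By \eqref{jensen} and Lemma \ref{linear}(b),
\begin{equation}\label{integral}
\int_0^nM(\Phi_{t,t},r)\,dt\le C(n+r)\qquad(n=1,2,\dots).
\end{equation}

Let $I\subset[0,h]$ be an interval of length $|I|\ge h/2$ with midpoint $t_I$, and let $|\tau|\le8h$. For every $c\in\C$,
\[
\log|\tau-c|\le C+\frac1{|I|}\int_I\log|t-c|\,dt,
\]
as one sees by scaling to $h=1$ and treating $|c|\le2$ and $|c|>2$ separately. Let $P$ be a non-zero component of $\Phi$, of degree $m$ and weight $w$. We apply this inequality to the linear factors of $t\mapsto P(U^t\zeta)$, of which there are at most $Nm$. By homogeneity the resulting term $CNm$ can be absorbed in the radius. With \eqref{comp} we obtain a constant $C_1\ge1$, independent of $P$, such that
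\begin{equation}\label{remez}
M(P\circ U^\tau,r)+wt_I\le\frac1{|I|}\int_IM(\Phi_{t,t},C_1r)\,dt .
\end{equation}
Taking $I=[0,n]$ and $\tau=0$, and letting $n\to\infty$, we deduce from \eqref{integral} that $w\le0$. Thus $ws\le wt_I$ for $s\ge h$.

Put $f(t,r)=N\log2+M(\Phi_{t,t},4C_1r)$. By \eqref{comp} and \eqref{remez},
\begin{equation}\label{nuI}
|I|\,\nu_i(r)\le\int_If(t,r)\,dt\qquad\text{if }I\subset[0,2^i]\text{ and }|I|\ge2^{i-1}.
\end{equation}
Multiplying $\phi$ by a small constant, we can arrange by \eqref{integral} that $\int_0^nf(t,r)\,dt\le Cr$ for all $n$ and $r$. Let $i_1<\dots<i_p$ be indices with $\nu_{i_l}(r)>0$. Adding \eqref{nuI} for the intervals $[0,2^{i_1}],[2^{i_1},2^{i_2}],\dots,[2^{i_{p-1}},2^{i_p}]$ gives $\sum_l2^{i_l-1}\nu_{i_l}(r)\le Cr$.
\end{proof}

We keep this normalization of $\phi$. For admissible pairs it gives
\begin{equation}\label{weakmean}
2J(\phi_{s,\tau},r)\le M(\Phi_{s,\tau},r)\le Cr/s .
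\end{equation}

\begin{lemma}\label{rough}
There is a linear form $b$ such that $\psi=e^{-b}\phi$ satisfies
\begin{equation}\label{apriori}
M(\psi_{s,\tau},r)\le C(s+r/s)
\end{equation}
for all admissible pairs. All the weights of $\psi$ are non-positive.
\end{lemma}
\begin{proof}
Write $\zeta=(x,y)$, where $y$ collects the coordinates with $\ell_j<0$ and $x$ the others. Either group may be empty. Let $F^\flat$ be the lowest non-zero term in the expansion of $F$ into functions homogeneous in $y$, and define $F^\sharp$ likewise with $x$ in place of $y$. Both operations are multiplicative and commute with $F\mapsto F_{s,\tau}$. By Cauchy's estimates they do not increase $\|\cdot\|_r$. In particular, for a linear form $\beta$,
\begin{equation}\label{flat}
\|e^{-\beta(x,0)}F^\flat\|_r\le\|e^{-\beta}F\|_r,\qquad
\|e^{-\beta(0,y)}F^\sharp\|_r\le\|e^{-\beta}F\|_r .
\end{equation}

\emph{Choice of $b$.} Let $s\ge0$ and $|\tau|\le4s$. The weights of $\Phi^\flat$ are bounded below, because its degree in $y$ is fixed. The pair $(s+\sqrt r,\tau)$ is admissible. So \eqref{comp} and \eqref{weakmean} give
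\[
2J(\phi^\flat_{s,\tau},r)\le M(\Phi^\flat_{s,\tau},r)\le C\sqrt r+M(\Phi^\flat_{s+\sqrt r,\tau},4r)\le C\sqrt r .
\]
By Lemma \ref{linear}(b) there are forms $\beta_j$ with $M(e^{-\beta_j}\phi^\flat_{s,\tau},2^j)\le C2^{j/2}$. Lemma \ref{lower} gives $J(\phi^\flat_{s,\tau},r)\ge-C(1+s)$, so Lemma \ref{linear}(a) yields
\[
2^j|\beta_{j+1}-\beta_j|\le C(s+2^{j/2}).
\]
Hence $(\beta_j)$ converges to a form $\beta$ with $2^j|\beta-\beta_j|\le C(s+2^{j/2})$, and
\[
M(e^{-\beta}\phi^\flat_{s,\tau},r)\le C(s+\sqrt r)\qquad\text{for all }r\ge1.
\]
By Lemma \ref{linear}(a), $\beta$ is the only form for which the left side is $O(\sqrt r)$.

Let $b$ be the form obtained for $s=\tau=0$. Uniqueness shows that $\beta=b\circ H^sU^\tau$ in general. Together with \eqref{flat}, it also shows that $b$ depends only on $x$. Thus $\psi^\flat=e^{-b}\phi^\flat$, and for admissible pairs
\[
M(\psi^\flat_{s,\tau},r)\le C(s+\sqrt r)\le C(s+r/s).
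\]

\emph{The bound \eqref{apriori}.} If $d$ is the degree of $\psi^\sharp$ in $x$, then $|\psi^\sharp(x,y)|\le C|x|^de^{C|y|}$. For admissible pairs, $H^sU^\tau$ has norm at most $e^{Cs}$ on the $x$-space and at most $C/s$ on the $y$-space. Therefore
\[
M(\psi^\sharp_{s,\tau},r)\le C(s+\log r+r/s)\le C(s+r/s).
\]
By Lemma \ref{lower}, the means $J(\psi^\flat_{s,\tau},r)$ and $J(\psi^\sharp_{s,\tau},r)$ are at least $-Cs$.

Now $J(\psi_{s,\tau},r)=J(\phi_{s,\tau},r)$. By \eqref{weakmean} and Lemma \ref{linear}(b) there is a form $\beta$, depending on $s,\tau,r$, with $M(e^{-\beta}\psi_{s,\tau},r)\le Cr/s$. Use \eqref{flat} and apply Lemma \ref{linear}(a) to $\psi^\flat_{s,\tau}$ with the forms $\beta(x,0)$ and $0$, and to $\psi^\sharp_{s,\tau}$ with the forms $\beta(0,y)$ and $0$. This gives $r|\beta|\le C(s+r/s)$, which proves \eqref{apriori}.

\emph{The weights.} For $s\ge C_0$ we have $J(\psi_{s,0},s)\le C$ and $M(\psi_{s,0},s)\le Cs$. Lemma \ref{harnack}(c) with $r=T=s$ gives $M(\psi_{s,0},1)\le C$. Letting $s\to\infty$ in \eqref{comp}, we see that no weight is positive.
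\end{proof}

The next lemma controls the linear term in Lemma \ref{harnack}(b) by the decrease of the mean.

\begin{lemma}\label{harmonics}
Fix $r$ and $\tau$, and put $\gamma(s)=J(\psi_{s,\tau},r)$ and $\kappa_j(s)=\kappa_j(\psi_{s,\tau},r)$ for $s\ge0$. Then $\gamma$ is convex and non-increasing, and
\[
\bigl|\kappa_j(s_2)-e^{-|\ell_j|(s_2-s_1)}\kappa_j(s_1)\bigr|\le\gamma(s_1)-\gamma(s_2)\qquad(0\le s_1<s_2).
\]
\end{lemma}
\begin{proof}
For $|c|\le1$ consider
\[
h(s+it)=\int\log|\psi_{s+it,\tau}(r\xi)|\,\bigl(1+\re(c\bar\xi_j)\bigr)\,d\sigma(\xi)
=\gamma(s)+\re\bigl(ce^{i\ell_jt}\kappa_j(s)\bigr).
\]
The equality follows from the unitary substitution $\xi\mapsto H^{-it}\xi$. The function $h$ is subharmonic in $\C$, since $1+\re(c\bar\xi_j)\ge0$. It is bounded above for $s\ge0$, since the weights of $\psi$ are non-positive and its Taylor series converges absolutely. So $h$ is dominated by its Poisson integral in the half-plane $s>s_1$:
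\[
\gamma(s_2)+\re\bigl(c\kappa_j(s_2)\bigr)\le\gamma(s_1)+e^{-|\ell_j|(s_2-s_1)}\re\bigl(c\kappa_j(s_1)\bigr).
\]
Optimizing in $c$ gives the inequality, and hence the monotonicity of $\gamma$. For $c=0$ the subharmonicity of $h$ says that $\gamma$ is convex.
\end{proof}

\begin{lemma}\label{sharp}
For $i\ge0$ let
\[
\mu_i(r)=\sup\{M(\psi_{s,\tau},r)^+:2^{i+1}\le s\le2^{i+2},\ |\tau|\le2^{i+2}\}.
\]
Then $\sum_i2^i\mu_i(r)\le Cr$.
\end{lemma}
\begin{proof}
Take $(s,\tau)$ as in the definition of $\mu_i$, and let $T=2^q\ge2$ be chosen later. We have $\gamma(s)\le\gamma(s/2)\le\nu_i^+(r)$. Put $\Delta=\nu_i^+(r)-\gamma(s)\ge0$. Then $\gamma(s/2)-\gamma(s)\le\Delta$ and $-\gamma(s)\le\Delta$. By convexity,
\[
\gamma(s)-\gamma(Ts)\le2(T-1)\Delta,\qquad-\gamma(Ts)\le2T\Delta .
\]

If $\ell_j=0$, we use Lemma \ref{harmonics} between $s$ and $Ts$, and then Lemma \ref{harnack}(a):
\[
|\kappa_j(s)|\le|\kappa_j(Ts)|+2T\Delta\le\mu_{i+q}(r)+4T\Delta .
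\]
If $\ell_j\ne0$, we use Lemma \ref{harmonics} between $s/2$ and $s$. The pair $(s/2,\tau)$ is admissible, so Lemma \ref{harnack}(a) and \eqref{apriori} give
\[
|\kappa_j(s)|\le\Delta+e^{-|\ell_j|s/2}\bigl(C(s+r)+\Delta\bigr)\le2\Delta+C4^{-i}r .
\]
Insert these bounds in Lemma \ref{harnack}(b), with $a=\mu_i(r)$ and with $T^2$ in place of $T$. We find $C_2\ge1$, independent of $T$, such that
\begin{align*}
M(\psi_{s,\tau},r/T^2)\le\nu_i^+(r)-\Delta&+C_2T^{-2}\bigl(\mu_{i+q}(r)+T\Delta+4^{-i}r\bigr)\\
&+C_2T^{-4}\bigl(\mu_i(r)+\Delta\bigr).
\end{align*}
Fix $T\ge4C_2$. The total coefficient of $\Delta$ is then negative, so those terms may be dropped. Replacing $r$ by $T^2r$, we obtain $\mu\le\eta+\mathcal K\mu$, where
\begin{align*}
\eta_i(r)&=\nu_i^+(T^2r)+C_24^{-i}r,\\
(\mathcal K\mu)_i(r)&=C_2T^{-2}\mu_{i+q}(T^2r)+C_2T^{-4}\mu_i(T^2r).
\end{align*}

The map $\mathcal K$ is linear and preserves order. For $\omega_i(r)=2^i+2^{-i}r$ we have
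\[
\mathcal K\omega\le C_2(T^{-1}+T^{-2})\,\omega\le\omega/2,
\]
and $\mu\le C\omega$ by \eqref{apriori}. Hence $\mathcal K^n\mu\to0$ pointwise, and $\mu\le\sum_{n\ge0}\mathcal K^n\eta$.

For non-negative $\chi$ put $[\chi]=\sup_{r\ge1}r^{-1}\sum_i2^i\chi_i(r)$. Then
\[
[\mathcal K\chi]\le C_2(T^{-1}+T^{-2})[\chi]\le[\chi]/2.
\]
So $[\mu]\le2[\eta]$, which is finite by Lemma \ref{even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
If $2^{i+1}\le k<2^{i+2}$, then $M(\psi\circ B^k,r)\le\mu_i(r)$. Lemma \ref{sharp} therefore gives
\[
\sum_{k\ge0}M(\psi\circ B^k,r)^+\le Cr,\qquad \|\psi\circ B^k\|_k\le C\quad(k\ge1).
\]
By the first bound, the terms of $S_\psi(r)$ with $k<2r$ add up to $O(r)$.

By the second bound, the homogeneous part of degree $m$ of $\psi\circ B^k$ is at most $C(r/k)^m$ on the ball of radius $r$. In particular the linear parts tend to $0$. They form an orbit of a finite dimensional linear map, so they are $O(\theta^k)$ for some $\theta<1$. For $k\ge2r$ we get
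\[
\|\psi\circ B^k-\psi(0)\|_r\le Cr\theta^k+C(r/k)^2,
\]
and these terms also add up to $O(r)$.
\end{proof}

\section{Hypercyclic extended eigenoperators of $\nabla$}\label{hyp}

The proof of Main result 1 has two halves. We begin with the obstructions.

\begin{proposition}\label{obstruction}
Let $L=R_A\phi(D)$.
\begin{enumerate}
\item[(a)] If $A$ is singular, or if {\rm(S)} holds and $\phi(0)\ne0$, then $L'$ has two linearly independent eigenvectors and $L$ is not weakly supercyclic.
\item[(b)] If {\rm(S)} holds and $\phi(0)=0$, then $L$ is not weakly hypercyclic.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $A$ is singular, take a linear form $\beta\ne0$ with $\beta\circ B=0$. Then $L'\beta=L'(\beta^2)=0$.

In the other case we conjugate by a translation and assume that $\phi$ is $B$-summable. With $c=\phi(0)$, the product $\Theta=\prod_{k\ge0}(c^{-1}\phi\circ B^k)$ converges locally uniformly. It satisfies $\Theta(0)=1$ and $M(\Theta,r)\le\max(1,|c|^{-1})S_\phi(r)$. So $\Theta\in\Exp$ and $L'\Theta=c\Theta$. If $\beta\neq0$ is a linear form with $\beta\circ B=\lambda\beta$, then $L'(\beta\Theta)=c\lambda\beta\Theta$.

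Two independent eigenvectors of $L'$ define a weakly continuous surjection onto $\C^2$ that intertwines $L$ with a diagonal matrix. No such matrix is supercyclic, because no geometric progression is dense in $\C$.

(b) Again we may assume that $\phi$ is $B$-summable. The functional $f\mapsto L^nf(0)$ has transform $\phi^{[n]}$, and $M(\phi^{[n]},r)\le S_\phi(r)$. Hence $(L^nf(0))_n$ is bounded for every $f$.
\end{proof}

For the converse we describe the failure of the Hypercyclicity Criterion in the dual space.

\begin{lemma}\label{dual}
Suppose that $L$ does not satisfy the Hypercyclicity Criterion. Then there is $K$ such that for every large $n$ we can find $u_n\in\Exp$ and $v_n=L'^nu_n$ with
\[
|u_n(\zeta)|,\ |v_n(\zeta)|\le e^{K(1+|\zeta|)},\qquad\max(\|u_n\|_1,\|v_n\|_1)\ge1 .
\]
\end{lemma}
\begin{proof}
Let $W_j=\{f:\|f\|_j<1/j\}$, let $\Gamma_n$ be the graph of $L^n$, and put $\Omega_{n,j}=\Gamma_n+(W_j\times W_j)$. Let $Z_j$ be the finite set of pairs $(z^\alpha,0)$ and $(0,z^\alpha)$ with $|\alpha|\le j$.

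Suppose that for each $j$ the inclusion $Z_j\subset\Omega_{n,j}$ holds for infinitely many $n$, and choose such integers $n_1<n_2<\cdots$. By linearity, for all polynomials $P,Q$ there are $f_j\to P$ with $L^{n_j}f_j\to Q$. Then $L\oplus L$ is topologically transitive, which contradicts Theorem \ref{BP}.

So there is $j$ such that, for every large $n$, some point of $Z_j$ lies outside the open absolutely convex set $\Omega_{n,j}$. The Hahn--Banach theorem gives a functional $(f,g)\mapsto v_n(f)-u_n(g)$ of modulus less than $1$ on $\Omega_{n,j}$ and at least $1$ at that point. It vanishes on the subspace $\Gamma_n$, so $v_n=L'^nu_n$. Both transforms are bounded by $je^{j|\zeta|}$, and one of them has a derivative of order at most $j$ of modulus at least $1$ at the origin. Cauchy's estimates and multiplication by a constant independent of $n$ finish the proof.
\end{proof}

\begin{theorem}\label{converse}
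If $A$ is invertible and $L=R_A\phi(D)$ does not satisfy the Hypercyclicity Criterion, then {\rm(S)} holds.
\end{theorem}
\begin{proof}
We may assume that $B$ is in Jordan form. Take $u_n$ and $v_n=\phi^{[n]}\cdot(u_n\circ B^n)$ from Lemma \ref{dual}. Neither is identically zero.

We first verify \eqref{jensen}. Since each $\phi^{[n]}$ is of exponential type, it suffices to consider large $n$. If $\|u_n\|_1\ge1$, Lemma \ref{lower} gives $J(u_n\circ B^n,r)\ge-Cn$ for $r\ge1$. Hence
\[
J(\phi^{[n]},r)=J(v_n,r)-J(u_n\circ B^n,r)\le C(n+r).
\]
If $\|v_n\|_1\ge1$, the same lemma gives $J(v_n,1)\ge-C$. As $J(u_n\circ B^n,\cdot)$ is non-decreasing,
\[
J(\phi^{[n]},r)-J(\phi^{[n]},1)\le J(v_n,r)-J(v_n,1)\le Cr\qquad(r\ge1).
\]
Let $\rho=(1+\|B\|)^{-n}$. The case $r=e$ and convexity yield
\[
J(\phi^{[n]},1)\le J(\phi^{[n]},\rho)+Cn\le nM(\phi,1)+Cn.
\]
So \eqref{jensen} holds in both cases.

By Theorem \ref{key}, $\phi=e^b\psi$ with $\psi$ $B$-summable. It remains to show that $b$ vanishes on $\ker(B-I)$. Otherwise there is $\zeta_0$ with $B\zeta_0=\zeta_0$ and $b(\zeta_0)=1$. For large $n$ choose $\zeta$ with $v_n(\zeta)\ne0$, and put
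\[
g(t)=\psi^{[n]}(\zeta+t\zeta_0)\,u_n(B^n\zeta+t\zeta_0)\qquad(t\in\C).
\]
Then $g(0)\neq0$, and $v_n(\zeta+t\zeta_0)$ is a non-zero multiple of $e^{nt}g(t)$. We also have
\[
M(\psi^{[n]},r)\le n\log(1+|\psi(0)|)+S_\psi(r).
\]
Consequently both $g(t)$ and $e^{nt}g(t)$ are $O(e^{K'|t|})$, with $K'$ independent of $n$. Lemma \ref{linear}(a) in one variable, with $r\to\infty$, gives $n\le CK'$. This is absurd for large $n$.
\end{proof}

\begin{proof}[Proof of Main result 1]
The implications $3\Rightarrow1\Rightarrow2$ hold for every operator. Proposition \ref{obstruction} gives $2\Rightarrow4$, and Theorem \ref{converse} gives $4\Rightarrow3$.
\end{proof}

\section{Supercyclicity and subspaces}\label{sup}

The next statement uses the known principle that dense range and dense generalized kernel imply supercyclicity \cite{BBP}.

\begin{proposition}\label{scaled}
If $A$ is invertible and $\phi(0)=0$, there are $c_n>0$ such that $(c_nL^n)$ satisfies the Hypercyclicity Criterion. In particular $L$ is supercyclic. Moreover, $L'$ has no eigenvalue.
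\end{proposition}
\begin{proof}
The operator $L$ lowers the degree of polynomials, so we may take them as $X_0$ whatever the $c_n$ are. Since $L'$ is injective, every $L^n$ has dense range. Let $Y_0=\{y_j\}$ be a countable dense set. For $j\le n$ choose $x_{n,j}$ with $\|L^nx_{n,j}-y_j\|_n<1/n$. Then choose $c_n$ so large that $\|x_{n,j}/c_n\|_n<1/n$ for all $j\le n$. The maps given by $S_ny_j=x_{n,j}/c_n$ for $j\le n$, and by $S_ny_j=0$ otherwise, verify the criterion.

Finally, if $u\ne0$, then $L'u$ is non-zero and vanishes at the origin to higher order than $u$. So $u$ is not an eigenvector.
\end{proof}

\begin{proof}[Proof of Main result 2]
Exactly one of three cases occurs.
\begin{itemize}
\item $A$ is invertible and (S) fails. Then $L$ is hypercyclic, and so $L'$ has no eigenvalue.
\item $A$ is invertible, (S) holds and $\phi(0)=0$. By Propositions \ref{obstruction}(b) and \ref{scaled}, $L\in SC\setminus HC$ and $L'$ has no eigenvalue.
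\item $A$ is singular, or (S) holds and $\phi(0)\ne0$. By Proposition \ref{obstruction}(a), $L$ is not weakly supercyclic and $L'$ has an eigenvalue.
\end{itemize}
All the assertions follow.
\end{proof}

\begin{proof}[Proof of Main result 3]
Suppose first that $\phi$ has a zero. As $N\ge2$, it has infinitely many, so $\ker L\supset\{e_\zeta:\phi(\zeta)=0\}$ is infinite dimensional. If $L\in HC$, we apply Theorem \ref{M0} to $(L^n)$ and $\ker L$, using Main result 1. If $L\in SC\setminus HC$, then $A$ is invertible and $\phi(0)=0$, and we apply Theorem \ref{M0} to the sequence $(c_nL^n)$ of Proposition \ref{scaled}.

Suppose now that $\phi$ has no zeros and $L\in SC$. By Main result 2, $L\in HC$. We have $\phi=ce^b$ with $b$ a linear form. Since (S) fails, there is $\zeta_0$ with $B\zeta_0=\zeta_0$ and $b(\zeta_0)=1$. Then $Le_{t\zeta_0}=ce^te_{t\zeta_0}$, and $ce^t=1/2$ has infinitely many solutions. So $\ker(L-\frac12I)$ is infinite dimensional, and Theorem \ref{M0} applies again.
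\end{proof}

\section{Explicit forms of condition (S)}\label{ex}

We will use an elementary fact: if an orbit of a finite dimensional linear map has a subsequence tending to $0$, then the orbit tends to $0$ geometrically. The first corollary contains, for $N=1$, the characterizations of hypercyclicity and supercyclicity in \cite{BGLR,GLR}.

\begin{corollary}
Let $L=R_A\phi(D)$ with $A$ invertible.
\begin{enumerate}
\item[(a)] If all eigenvalues of $A$ lie in the open unit disc, then $L\notin HC$, and $L\in SC$ if and only if $\phi(0)=0$.
\item[(b)] If none of them does, then $L\in HC$ unless $L$ is a multiple of the composition with an affine map that has a fixed point. In that case $L\notin SC$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the $k$-th term of $S_\phi(r)$ is at most $C\|B^k\|r$, so (S) holds.

In (b), $\|B^{-k}\|$ grows at most polynomially. Hence no non-zero homogeneous polynomial $P$ can have $P\circ B^k\to0$ geometrically, and the $B$-summable functions are the constants. So (S) means that $L$ is a multiple of $f\mapsto f(Az+p-Ap)$ for some $p$.
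\end{proof}

\begin{corollary}\label{poly}
Let $Lf(z)=(P(D)f)(Az+c)$, with $A$ invertible and $P\ne0$ a polynomial. Then $L\notin HC$ if and only if $z\mapsto Az+c$ has a fixed point and $P\circ B^k\to P(0)$. In that case $L\in SC$ if and only if $P(0)=0$.
\end{corollary}
\begin{proof}
The symbol is $\phi=e^{\langle c,\cdot\rangle}P$. If $Ap+c=p$, then $e^{\langle Ap-p,\cdot\rangle}\phi=P$. If also $P\circ B^k\to P(0)$, the convergence is geometric and $S_P(r)=O(\log^2r)$. So (S) holds.

Conversely, let $\psi=e^\beta P$ be $B$-summable, where $\beta=\langle c',\cdot\rangle$ and $c'=Ap-p+c$. Since $S_\psi(n^2)=O(n^2)$, for every large $n$ there is $k\in[n,2n]$ with $M(\psi\circ B^k,n^2)\le Cn$. Also $M(P\circ B^k,n^2)\le Cn$, and $J(\psi\circ B^k,n^2)\ge-Cn$ by Lemma \ref{lower}. Lemma \ref{linear}(a) gives $|A^kc'|\le C/n$. Thus $A^kc'\to0$ as $k\to\infty$, so $c'$, and hence $c$, lies in the range of $A-I$. This provides the fixed point. Finally, $P\circ B^k=(e^{-\beta}\psi)\circ B^k\to P(0)$.
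\end{proof}

Constant $P$, and monomial $P$ with $A$ diagonal, give the hypercyclicity characterizations of \cite{Ber} and \cite{MPS}. Linear $P$ settles all cases of the directional derivative operators of \cite{MPS}. Namely, for $v\ne0$ and $A$ invertible, $f\mapsto(D_vf)(Az+c)$ is always supercyclic, and it is hypercyclic exactly when $z\mapsto Az+c$ has no fixed point or $A^kv\not\to0$.

\begin{example}
Let $A=\operatorname{diag}(1,1/2)$ and $\phi(\zeta)=c+\zeta_2g(\zeta_1)$, where $g\not\equiv0$ is of exponential type. The exponential factor in (S) depends only on $\zeta_2$, so it changes $S_\phi(r)$ by $O(r)$. For large $X$ the sum $\sum_k\log(1+2^{-k}X)$ is comparable to $\log^2X$. Hence (S) holds if and only if $\log\|g\|_r=O(\sqrt r)$. Thus $g(t)=\cos t$ gives a hypercyclic operator. The choice $g(t)=\cos\sqrt t$ gives an operator in $SC_\infty\setminus HC$ if $c=0$, and a non-supercyclic one if $c\neq0$.
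\end{example}

\begin{example}
Mixing cannot be added to the list in Main result 1. In the previous example take $c=0$ and $g(t)=\sum_jm_j^{-3m_j/2}t^{m_j}$, where the integers $m_j\ge2$ increase and $\log m_{j+1}/\log m_j\to\infty$. Then $g$ has order $2/3$, so $L$ is hypercyclic.

On the other hand, $\log\|g\|_r=r^{o(1)}$ along $r=m_j$. So $\log\|g\|_{n^4}\le n/10$ for infinitely many $n$. Also $\log\|g\|_r\le r^{3/4}$ for large $r$. For those $n$, if large, we get $n\log\|g\|_r\le n^2/10+r$ for all $r$, and therefore
\[
|\phi^{[n]}(\zeta)|=2^{-n(n-1)/2}|\zeta_2|^n|g(\zeta_1)|^n\le2^{-n(n-1)/2}\,n!\,e^{n^2/10}e^{2|\zeta|}\le Ce^{2|\zeta|}.
\]
The functionals $f\mapsto L^nf(0)$ are equicontinuous along these $n$. Hence there is a neighbourhood $W$ of $0$ such that $L^nW$ misses $\{f:|f(0)|>1\}$ for infinitely many $n$, and $L$ is not mixing.
\end{example}

\begin{thebibliography}{99}
\bibitem{AM} R. Aron, D. Markose, On universal functions, J. Korean Math. Soc. 41 (2004), 65--76.
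\bibitem{BGLR} I. F. Z. Bensaid, M. Gonz\'alez, F. Le\'on-Saavedra, M. P. Romero de la Rosa, Hypercyclicity of operators that $\lambda$-commute with the differentiation operator on the space of entire functions, J. Funct. Anal. 282 (2022).
\bibitem{BBP} T. Berm\'udez, A. Bonilla, A. Peris, On hypercyclicity and supercyclicity criteria, Bull. Austral. Math. Soc. 70 (2004), 45--54.
\bibitem{Ber} L. Bernal-Gonz\'alez, Universal entire functions for affine endomorphisms of $\C^N$, J. Math. Anal. Appl. 305 (2005), 690--697.
\bibitem{BP} J. B\`es, A. Peris, Hereditarily hypercyclic operators, J. Funct. Anal. 167 (1999), 94--112.
\bibitem{GS} G. Godefroy, J. H. Shapiro, Operators with dense, invariant, cyclic vector manifolds, J. Funct. Anal. 98 (1991), 229--269.
\bibitem{GLR} M. Gonz\'alez, F. Le\'on-Saavedra, M. P. Romero de la Rosa, Supercyclic properties of extended eigenoperators of the differentiation operator on the space of entire functions, arXiv:2207.13429.
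\bibitem{GEP} K.-G. Grosse-Erdmann, A. Peris, \emph{Linear Chaos}, Springer, 2011.
\bibitem{LG} P. Lelong, L. Gruman, \emph{Entire Functions of Several Complex Variables}, Springer, 1986.
\bibitem{Men} Q. Menet, Hypercyclic subspaces and weighted shifts, Adv. Math. 255 (2014), 305--337.
\bibitem{MPS} S. Muro, D. Pinasco, M. Savransky, Hypercyclic behavior of some non-convolution operators on $H(\C^N)$, J. Operator Theory 77 (2017), 39--59.
\bibitem{MOW} A. Myers, M. Odinaev, D. Walmsley, Two families of hypercyclic non-convolution operators, arXiv:2011.14208.
\bibitem{Pet} H. Petersson, Hypercyclic subspaces for Fr\'echet space operators, J. Math. Anal. Appl. 319 (2006), 764--782.
\bibitem{Shk} S. Shkarin, On the set of hypercyclic vectors for the differentiation operator, Israel J. Math. 180 (2010), 271--283.
\end{thebibliography}

\end{document}
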